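# Random Gaussian Polytopes Are Not Expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge expansion of the graph of a polytope governs how fast a random walk on its vertices mixes. It is exponentially small in the worst case, but the bad examples are designed by hand, and the known results for random polytopes point toward good expansion. We show that randomness does not rescue expansion for simple polytopes. Consider the polytope cut from the standard simplex in $\mathbb R^n$ by $m$ homogeneous Gaussian equations, where $\sqrt n\ln^3n\le m\le n/\ln^{13}n$. With high probability, its edge expansion is at most $\exp(-cm^2/(n\ln^2n))$. At the top of this range, the exponent is optimal up to logarithmic factors.

**Keywords:** random polytopes, edge expansion, mixing time, ill-conditioned submatrices, average-case analysis.

## 1 Introduction

Polytopes tend to behave much better on average than in the worst case. The standard illustration is the shadow vertex simplex method. It takes exponentially many steps on carefully deformed cubes, but polynomially many on random inputs [2] and on randomly perturbed ones [19]. Such results suggest that a combinatorial pathology needs a delicate coincidence, which randomness destroys.

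We examine this expectation for expansion. Let $P$ be a polytope with vertex set $\mathcal V$. For $S\subseteq\mathcal V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. The *edge expansion* of $P$ is
$$h(P):=\min\left\{\frac{|\partial S|}{|S|}\;:\;0<|S|\le\frac{|\mathcal V|}2\right\}.$$
For a simple polytope with $n$ facets, a bound $h(P)\ge 1/\mathrm{poly}(n)$ implies polynomial diameter. It also implies that random pivoting samples a nearly uniform vertex in polynomial time. This leads to a basic question.

> Does the graph of a random simple polytope have inverse polynomial expansion?

We answer it negatively for Gaussian polytopes in standard form. The required coincidence is indeed very unlikely at any given place in the polytope, but there are enough places for it to occur. A simple version of the result is in §1.2 and the general one is in §1.3.

### 1.1 Synopsis of results on polytope expansion

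There are (roughly) two lines of work, on $0/1$ polytopes and on simple polytopes.

The first starts from the conjecture of Mihail and Vazirani that $0/1$ polytopes have expansion at least one [16]. For random $0/1$ polytopes in $\mathbb R^d$, Leroux and Rademacher [13] proved the lower bound $1/(12d)$. Stronger lower bounds are due to Ferber, Krivelevich, Sales and Samotij [7], Guo and Tomon [8], and Christoph, Diskin, Lichev and Sudakov [3].

For simple polytopes no such general bound holds: the connected sum of two $d$-cubes has a balanced cut with $d$ edges. Kalai [10] used expansion to bound the diameter of the duals of neighborly polytopes. This makes random polytopes plausible candidates for good expansion, because Gaussian constructions are highly neighborly [6, 18].

The closest work to ours is by Narayanan, Shah and Srivastava [17]. They show that a weighted continuous-time walk on the graph of any polytope has a spectral gap. For randomly perturbed polytopes $\{x:Ax\le\mathbf 1\}$, they bound its average jump rate by a polynomial. They deduce that most vertices, for a geometric measure, are close to each other. These results concern a weighted graph and allow an exceptional set of vertices, so they do not bound $h(P)$.

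We have not found the question above stated as a formal conjecture. To our knowledge, it was undecided in either direction for the standard Gaussian models of simple polytopes.

### 1.2 Warm-up: polynomially many equations

Let $G$ be an $m\times n$ matrix with independent standard Gaussian entries, and set
$$P_{m,n}:=\{x\in\mathbb R^n : x\ge0,\ Gx=0,\ x_1+\dots+x_n=1\}.$$
When it is nonempty, $P_{m,n}$ is almost surely a simple polytope of dimension $d:=n-m-1$ with at most $n$ facets. It is a section of the random cone of Cover and Efron [4], and its dual has a random Gale diagram in the sense of Schneider [18].

**Theorem 1.1.** *Fix $\kappa\in(1/2,1)$ and let $m=\lfloor n^\kappa\rfloor$. With probability $1-o(1)$,*
$$h(P_{m,n})\le\exp\big(-n^{2\kappa-1-o(1)}\big).$$

### 1.3 The main results in full

**Theorem 1.2.** *There is an absolute constant $c>0$ with the following property. If*
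$$\sqrt n\,\ln^3n\ \le\ m\ \le\ n/\ln^{13}n,\tag{1.1}$$
*then, with probability $1-o(1)$ as $n\to\infty$, the polytope $P_{m,n}$ is nonempty and*
$$h(P_{m,n})\le\exp\left(-\frac{c\,m^2}{n\ln^2n}\right).$$

**Corollary 1.3.** *Assume (1.1). With probability $1-o(1)$, every Markov chain on the vertices of $P_{m,n}$ that moves along edges and preserves the uniform distribution has mixing time at least $\frac14\exp(cm^2/(n\ln^2n))$.*

**Example 1.4 (Nearly worst possible).** For $m=\lfloor n/\ln^{13}n\rfloor$, we get $h(P_{m,n})\le\exp(-\Omega(n/\ln^{28}n))$. Every polytope with at most $n$ facets has $h\ge2^{-n}$, since its graph is connected and has at most $2^n$ vertices. So the random case matches the worst case, up to logarithmic factors in the exponent.

**Example 1.5 (Arrangements).** The coordinate hyperplanes induce on $\ker G$ a random central arrangement. Changing the signs of columns preserves the law of $G$. Hence, with probability $1-o(1)$, the bound of Theorem 1.2 holds for all but an $o(1)$ fraction of the cells of this arrangement.

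**Remark 1.6.** We prove nothing outside the range (1.1). In particular, the cases $m=O(\sqrt n)$ and $m=\Theta(n)$ remain open. The proof also does not cover the model $\{x:Ax\le\mathbf 1\}$ of [2, 17]. Corollary 1.3 concerns the worst starting vertex, as does the usual definition of mixing time.

### 1.4 Overview of the proof

Take a set $U$ of about $3m/4$ coordinates and drop their sign constraints. What remains is a polytope $Q$. For a typical $U$, restoring these constraints removes almost all vertices of $Q$.

Now suppose that the columns indexed by $U$ are ill-conditioned, with an almost constant vector close to their kernel. Then the constraints indexed by $U$ nearly coincide, and they act on $Q$ almost like a single halfspace $\langle\omega,y\rangle\ge0$. We call such a set a *bundle*.

We arrange that $\omega$ has correlation of order $\sqrt{m/n}$ with the all-ones vector. A vertex of $Q$ spreads its mass over roughly $m$ coordinates. So its value $\langle\omega,y\rangle$ concentrates around a positive number, with relative fluctuations of roughly $\sqrt n/m$. Almost all vertices of $Q$ therefore survive, while very few edges cross a level set of $\omega$ at half of that number. This level set is the bottleneck.

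It remains to show that bundles exist. We plant one, and we prove by a second moment computation that planting barely changes the law of the polytope. This is the quiet planting method from random constraint satisfaction [1, 12]. The computation is related to those for random partitioning and vector balancing [11, 20].

**Organization.** Section 2 shows that a bundle creates a bottleneck. Section 3 introduces the planted model and shows that it has a bundle. Section 4 compares the planted and the Gaussian models and proves the main results.

**Notation.** We assume (1.1) and that $n$ is large. All asymptotic estimates are uniform in $m$. We set
$$L:=\ln n,\qquad\alpha:=\frac mn,\qquad t:=\frac{m^2}{nL^2},\qquad u:=\Big\lfloor\frac{3m}4\Big\rfloor,\qquad\mu:=\frac{L^2}u .$$
Thus $\alpha\le L^{-13}$ and $t\ge L^4$. We write $\|\cdot\|$ for the Euclidean norm and $\Pi_F$ for the orthogonal projection onto a subspace $F$.

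The letters $U,U'$ denote subsets of $[n]$ of size $u$, and $\bar U:=[n]\setminus U$. We regard $\mathbb R^U$ as a subspace of $\mathbb R^n$, and $x_U$ is the projection of $x$ onto it. The all-ones vector is $\mathbf 1$, and $\mathbb R^U_0:=\mathbb R^U\cap\mathbf 1^\perp$. We denote by $\mathcal O_U$ the group $O(\mathbb R^U_0)\times O(\mathbb R_0^{\bar U})$, acting on $\mathbb R^n$ and fixing $\mathbf 1_U$ and $\mathbf 1_{\bar U}$.

## 2 Bundles, bottlenecks, and randomness

For an $m$-dimensional subspace $R\subset\mathbb R^n$, let
$$P(R):=\{x\in R^\perp: x\ge0,\ \langle\mathbf 1,x\rangle=1\}.$$
So $P_{m,n}=P(R)$ for a uniformly random $R$. We call $R$ *generic* if all its Plücker coordinates are nonzero. In that case any $d+1$ coordinates are linearly independent on $R^\perp$. Hence $P(R)$ is empty or a simple $d$-polytope, and every nonzero vector of $R^\perp$ has more than $m$ nonzero coordinates.

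### 2.1 Dropping a set of constraints

Fix a generic $R$ and a set $U$. Let $T:=R\cap\mathbb R^{\bar U}$, which has dimension $m-u$. Let $Y$ be the orthogonal complement of $T$ in $\mathbb R^{\bar U}$.

The map $x\mapsto x_{\bar U}$ is injective from $R^\perp$ to $Y$, and both spaces have dimension $n-m$. We write its inverse as
$$X(y)=\langle\omega,y\rangle\mathbf 1_U+Wy+y,\qquad\text{where }\omega\in Y\text{ and }W:Y\to\mathbb R_0^U\text{ is linear}.$$
The vector $\omega-\mathbf 1_U/u$ is orthogonal to every $X(y)$, so it lies in $R$. Since $\omega\perp T$,
$$\omega-\mathbf 1_U/u\ \text{ is the shortest }p\in R\text{ with }p_U=-\mathbf 1_U/u.\tag{2.1}$$

Let
$$Q:=\{y\in Y:y\ge0,\ \langle\mathbf 1,y\rangle=1\}.$$
It is also empty or a simple $d$-polytope. The projective map $y\mapsto X(y)/\langle\mathbf 1,X(y)\rangle$ identifies
$$\{y\in Q:\ \langle\omega,y\rangle+(Wy)_i\ge0\text{ for all }i\in U\}$$
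with $P(R)$. Under this identification, we define
$$S_U:=\{\text{vertices }y\text{ of }P(R):\ \langle\omega,y\rangle\ge\mu/2\}.$$

When $Q\ne\emptyset$, we decompose $\omega=\mu'\,\Pi_Y\mathbf 1+\omega_0$ with $\omega_0\in Y\cap\mathbf 1^\perp$. Then
$$\langle\omega,y\rangle=\mu'+\langle\omega_0,y\rangle\qquad\text{for }y\in Q.\tag{2.2}$$

**Definition 2.1.** Let $K:=200$. The set $U$ is a *bundle* for $R$ if $Q\neq\emptyset$ and the following hold.

- **(B1)** $\|y\|\le KL/\sqrt m$ for all $y\in Q$.
- **(B2)** $\mu'\ge3\mu/4$ and $\|\omega_0\|\le K\mu n/\sqrt m$.
- **(B3)** $\|Wy\|\le K\langle\omega,y\rangle\sqrt u/L$ for all $y\in Q$ with $\langle\omega,y\rangle\ge\mu/2$.

### 2.2 Deterministic estimate

**Proposition 2.2.** *If $U$ and $U'$ are bundles for $R$ and $|U\cap U'|\le u/10$, then $S_U\cap S_{U'}=\emptyset$.*

*Proof.* Let $y\in S_U$ and $a:=\langle\omega,y\rangle$. The coordinates of $X(y)$ sum to $1$ on $\bar U$ and to $au\ge L^2/2$ on $U$. So $U$ carries a $1-o(1)$ fraction of the mass of any vertex in $S_U$, and likewise for $U'$ and $S_{U'}$.

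By (B3), the mass of $X(y)$ on $U'$ is at most
$$1+a|U\cap U'|+\sqrt u\,\|Wy\|\le(1/10+o(1))\,au.$$
Hence this vertex is not in $S_{U'}$. ∎

### 2.3 Probabilistic estimate

**Theorem 2.3.** *Fix $U$. Let $R$ be a random subspace that is almost surely generic and whose law is $\mathcal O_U$-invariant. Suppose that $U$ is a bundle for $R$ with probability $1-o(1)$. Then, with probability $1-o(1)$,*
$$S_U\ne\emptyset\qquad\text{and}\qquad|\partial S_U|\le e^{-ct}|S_U|,$$
*where $c>0$ is an absolute constant.*

We compare both $|S_U|$ and $|\partial S_U|$ with the number of vertices of $Q$, so we never have to estimate that number. The proof needs a standard lemma.

**Lemma 2.4.** *Let $\zeta$ be uniform on the unit sphere of a $D$-dimensional subspace of $\mathbb R^n$. Let $F\subseteq\mathbb R^n$ be a subspace of dimension at most $j$. Then, for $s>0$,*
$$\mathbb P\big(\|\Pi_F\zeta\|^2\ge s/D\big)\le2^{j/2}e^{-s/4}.$$

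*Proof of Theorem 2.3.* For a face $F$ of $Q$ and a nonempty $J\subseteq U$, consider two events.

- $A_F$: some $y\in F$ has $\langle\omega,y\rangle\le\mu/2$.
- $B_{F,J}$: some $y\in F$ has $\langle\omega,y\rangle\ge\mu/2$ and $X(y)_i\le0$ for all $i\in J$.

*The events $A_F$.* Given $R$, apply to it a Haar-distributed orthogonal map of $Y\cap\mathbf 1^\perp$, extended by the identity. These maps form a subgroup of $\mathcal O_U$ that depends equivariantly on $R$, so the law of $R$ is unchanged. The map preserves $Y$, $Q$, $\mu'$ and $\|\omega_0\|$, and hence (B1) and (B2). It makes the direction $\zeta$ of $\omega_0$ uniform in a space of dimension $d\ge n/2$.

Assume (B1) and (B2). If $A_F$ occurs, then by (2.2) some $y\in F$ has $|\langle\omega_0,y\rangle|\ge\mu/4$. Therefore
$$\|\Pi_{\operatorname{span}F}\,\zeta\|^2\ge\left(\frac{m}{4K^2nL}\right)^2=\frac t{16K^4n}.$$
By Lemma 2.4, the probability over the rotation satisfies
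$$\mathbb P(A_F)\le2^{(\dim F+1)/2}e^{-c_1t},\qquad c_1:=\frac1{128K^4}.\tag{2.3}$$

*The events $B_{F,J}$.* Apply instead a Haar-distributed $O\in O(\mathbb R_0^U)$. This preserves the law of $R$, as well as $Q$, $\omega$ and (B3). It replaces $W$ by $OW$.

Assume (B3), and let $|J|=j$ and $\dim F\le j+1$. If $B_{F,J}$ occurs with witness $y$, then $|(OWy)_i|\ge\langle\omega,y\rangle$ for all $i\in J$. So the subspace $OW(\operatorname{span}F)$ contains a unit vector $v$ with $\|v_J\|^2\ge jL^2/(K^2u)$.

The unit sphere of $W(\operatorname{span}F)$ has a $\frac12$-net with at most $5^{j+2}$ points. Some point $v'$ of this net must satisfy $\|(Ov')_J\|^2\ge jL^2/(4K^2u)$. Lemma 2.4 with $D=u-1$ gives, for an absolute $c_2>0$,
$$\mathbb P(B_{F,J})\le5^{j+2}\,2^{j/2}\,e^{-jL^2/(32K^2)}\le e^{-c_2jL^2}.\tag{2.4}$$

Let $\nu$ be the number of vertices of $Q$. Both rotations preserve it.

*The size of $S_U$.* A vertex $y$ of $Q$ belongs to $S_U$ unless $A_{\{y\}}$ occurs or $B_{\{y\},\{i\}}$ occurs for some $i\in U$. Under the respective rotations, the expected fractions of vertices lost in these two ways are at most $2e^{-c_1t}$ and $ne^{-c_2L^2}$. By Markov's inequality, $|S_U|\ge\nu/2$ with probability $1-o(1)$.

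*The size of $\partial S_U$.* Exactly $d-1$ coordinates vanish identically on an edge of $P(R)$, and they determine the edge. Let $J$ be the set of those in $U$, and let $j=|J|$. The other $d-1-j$ coordinates define a face $F$ of $Q$ of dimension $j+1$.

If the edge is in $\partial S_U$, it contains a point with $\langle\omega,y\rangle=\mu/2$. So $A_F$ occurs, and so does $B_{F,J}$ when $j\ge1$.

As $Q$ is simple, it has at most $\nu n^{j+1}$ faces of dimension $j+1$. Thus there are at most $\nu n^{2j+1}$ pairs $(F,J)$ for each $j$. Put $j_0:=c_1t/(6L)$. We use (2.3) for $j\le j_0$ and (2.4) for $j>j_0$. The two expected counts, divided by $\nu$, are at most
$$\sum_{j\le j_0}n^{2j+1}2^{j/2+1}e^{-c_1t}\le n^3e^{-c_1t/2}\qquad\text{and}\qquad\sum_{j>j_0}n^{2j+1}e^{-c_2jL^2}\le e^{-t}.$$
Since $t\ge L^4$, Markov's inequality gives $|\partial S_U|\le\frac12\nu e^{-c_1t/4}$ with probability $1-o(1)$. The theorem follows with $c=c_1/4$. ∎

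*Proof of Lemma 2.4.* Write $\zeta=g/\|g\|$, where $g$ is standard Gaussian on the subspace. The norm $\|g\|$ is independent of $\zeta$, and $\mathbb E\|g\|^2=D$. By Jensen's inequality,
$$\mathbb E\,e^{D\|\Pi_F\zeta\|^2/4}\le\mathbb E\,e^{\|\Pi_Fg\|^2/4}\le2^{j/2}.$$
Now apply Markov's inequality. ∎

## 3 The planted model

### 3.1 Construction

We first rewrite the Gaussian model. Let $R$ be uniform and put
$$q:=\frac{\Pi_R\mathbf 1}{\|\Pi_R\mathbf 1\|}=\frac\beta{\sqrt n}\mathbf 1+\sqrt{1-\beta^2}\,\xi.$$
Here $\beta=\|\Pi_R\mathbf 1\|/\sqrt n$, and $\xi$ is a uniform unit vector in $\mathbf 1^\perp$. Let $E:=\{\mathbf 1,\xi\}^\perp$. Given $q$, the space $R\cap q^\perp$ is uniform in $E$. So we may write
$$R=\mathbb Rq\oplus\operatorname{rowspace}(H),\tag{3.1}$$
where $H$ has $m-1$ independent rows that are standard Gaussian on $E$.

Put $\eta:=L^{-2}$, so that $\mu=1/(\eta u)$. Define
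$$z:=\mathbf 1-\frac{(1+\eta)\beta\sqrt n}{\sqrt{1-\beta^2}}\,\xi .$$
This vector satisfies
$$z\perp E\qquad\text{and}\qquad\langle q,z\rangle=-\eta\beta\sqrt n .$$
For each $U$, let $w^U:=\Pi_Ez_U$, which is almost surely nonzero, and let $e^U:=w^U/\|w^U\|$.

**Definition 3.1.** Let $\varepsilon:=\alpha^{2/3}$. Let $\varphi$ be the density of $N(0,\varepsilon^2I_{m-1})$ with respect to $N(0,I_{m-1})$. In the *planted model*, we draw $q$ as above and, independently, a uniform set $U$. We then draw $H$ with density $\varphi(He^U)$ with respect to its Gaussian law, and we define $R$ by (3.1).

Equivalently, with $E':=E\cap(w^U)^\perp$,
$$H=\Gamma\,\Pi_{E'}+\frac{r\,(w^U)^{\mathsf T}}{\|w^U\|^2}.\tag{3.2}$$
Here $\Gamma$ is a standard Gaussian $(m-1)\times n$ matrix, and $r=Hz_U\sim N(0,\varepsilon^2\|w^U\|^2I)$ is independent of $\Gamma$.

The planted law is absolutely continuous with respect to the Gaussian one, so $R$ is almost surely generic. The elements of $\mathcal O_U$ fix $\mathbf 1$ and commute with $x\mapsto x_U$. Hence, given $U$, the law of $R$ is $\mathcal O_U$-invariant.

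We call $q$ *typical* if $\alpha/2\le\beta^2\le2\alpha$ and $\|\xi\|_\infty\le2\sqrt{L/n}$. This has probability $1-o(1)$.

For typical $q$, each coordinate vector has a projection of norm at most $\sqrt{5L/n}$ onto $E^\perp$. With $\delta:=4\sqrt{\alpha L}$, we obtain for every $U$
$$\|z-\mathbf 1\|_\infty\le\delta,\qquad\|z_U-w^U\|^2\le20\alpha Lu,\qquad\|z_U-w^U\|_\infty\le10\alpha L.\tag{3.3}$$
In particular, $\|w^U\|^2=(1+O(\delta))u$.

For typical $q$, the vector $\mathbf 1-\beta\sqrt n\,q\in R^\perp$ has positive entries. So $P(R)$ and $Q$ are nonempty.

### 3.2 The planted set is a bundle

**Theorem 3.2.** *In the planted model, $U$ is a bundle for $R$ with probability $1-o(1)$.*

The following proposition collects the estimates that we need.

**Proposition 3.3.** *In the planted model, the following hold with probability $1-o(1)$.*

1. *$\|r\|\le\varepsilon m$ and $\|\xi_U\|\le\sqrt\alpha$.*
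2. *$b:=-\langle q,z_U\rangle=(1+o(1))\,\beta/(\mu\sqrt n)$.*
3. *$\frac12\sqrt n\|\gamma\|\le\|H^{\mathsf T}\gamma\|\le2\sqrt n\|\gamma\|$ for all $\gamma\in\mathbb R^{m-1}$.*
4. *$\|Hv\|\ge\frac1{10}\sqrt m\|v\|$ for all $v\in\mathbb R_0^U$.*
5. *$\|y\|\le3L/\sqrt m$ and $\|Hy\|\le5L$ for all $y\in Q$.*

*Proof of Theorem 3.2.* Assume that $q$ is typical and that items 1–5 hold. Item 5 gives (B1).

Let $\bar z:=\langle\mathbf 1,z_U\rangle/u$, so $|\bar z-1|\le\delta$. By items 1 and 2,
$$\frac{\|r\|}{b\sqrt n}=O\Big(\frac\varepsilon{\eta\sqrt\alpha}\Big)=O(\alpha^{1/6}L^2)=o(1).\tag{3.4}$$

*Property (B2).* By item 4, the map $\gamma\mapsto\Pi_{\mathbb R_0^U}H^{\mathsf T}\gamma$ has a right inverse of norm at most $10/\sqrt m$. Also $\|\Pi_{\mathbb R^U_0}q\|\le\|\xi_U\|\le\sqrt\alpha$. So there is a $\gamma$ with $\|\gamma\|\le10/\sqrt n$ such that $p':=q-H^{\mathsf T}\gamma\in R$ is constant on $U$.

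By item 3, $\|p'\|\le21$. By (3.4),
$$\langle p',z_U\rangle=-b-\langle\gamma,r\rangle=-(1+o(1))\,b.$$
Hence $p'_U=-(1+o(1))\,b\,\mathbf 1_U/u$. By (2.1), the vector $p:=\omega-\mathbf 1_U/u$ has norm at most $22/b$. Thus
$$\|\omega_0\|\le\|\omega\|\le22/b\le33\,\mu n/\sqrt m .$$

Next write $p=sq+H^{\mathsf T}\gamma'$. The two summands are orthogonal, so item 3 gives $\|\gamma'\|\le44/(b\sqrt n)$. Using (3.4) again,
$$-\bar z=\langle p,z_U\rangle=-sb+\langle\gamma',r\rangle=-sb+o(1).$$
So $s=(1+o(1))/b$. Since $H\mathbf 1=0$,
$$\langle\omega,\mathbf 1\rangle=1+\langle p,\mathbf 1\rangle=1+s\beta\sqrt n\ge(1-o(1))\,\mu n .$$
Therefore $\mu'=\langle\omega,\mathbf 1\rangle/\|\Pi_Y\mathbf 1\|^2\ge(1-o(1))\mu$. This proves (B2).

*Property (B3).* Let $y\in Q$ with $a:=\langle\omega,y\rangle\ge\mu/2$. Write $X(y)_U=(a/\bar z)z_U+v$, where $v\in\mathbb R^U_0$. From $HX(y)=0$ we get $Hv=-(a/\bar z)r-Hy$. By items 1, 4 and 5,
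$$\|v\|\le20a\varepsilon\sqrt m+50L/\sqrt m .$$
Moreover, $Wy=v+a(z_U/\bar z-\mathbf 1_U)$, and the last term has norm at most $3a\delta\sqrt u$.

Both $\varepsilon$ and $\delta$ are $o(1/L)$, and $L/\sqrt m\le\mu\sqrt u/L\le2a\sqrt u/L$. Hence $\|Wy\|\le101\,a\sqrt u/L$. ∎

To prove the proposition, we use two known facts about a standard Gaussian $k\times l$ matrix $A$.

- **(G1)** [5, Theorem II.13] If $l\le k$, all singular values of $A$ are within $\sqrt l+s$ of $\sqrt k$, with probability at least $1-2e^{-s^2/2}$.
- **(G2)** [15] For a bounded set $B\subset\mathbb R^l$, a standard Gaussian vector $g$ and an absolute constant $C$,
$$\mathbb E\sup_{y\in B}\big|\|Ay\|-\sqrt k\|y\|\big|\le C\,\mathbb E\sup_{y\in B}|\langle g,y\rangle|.$$

If $B$ is an orthogonal projection of the unit $\ell_1$-ball of $\mathbb R^n$, the right-hand side in (G2) is $O(\sqrt L)$. The supremum on the left is then at most $L$ with probability $1-o(1)$.

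*Proof of Proposition 3.3.* Item 1 is the concentration of the norm of a Gaussian vector and of a projection of a uniform unit vector, as $u\le3m/4$. For the remaining items, assume that $q$ is typical.

*Item 2.* As a function of $U$, the sum $\sum_{i\in U}q_iz_i$ has mean $-\eta\beta u/\sqrt n=-\beta/(\mu\sqrt n)$. Its variance is at most $4u/n$. Since $\eta^2\beta^2u=\Omega(L^2)$ by (1.1), Chebyshev's inequality applies.

*Item 3.* The first term of (3.2) is a standard Gaussian matrix on a space of dimension $n-3$. The second has norm $O(\varepsilon\sqrt m)$. Apply (G1) to the transpose of the first.

*Item 4.* Let $v\in\mathbb R_0^U$. Then $v\perp\mathbf 1$ and $|\langle v,\xi\rangle|\le\delta\|v\|$. By (3.3),
$$|\langle v,e^U\rangle|=\frac{|\langle v,w^U-\mathbf 1_U\rangle|}{\|w^U\|}=O(\delta)\|v\|.$$
So $\|\Pi_{E'}v\|=(1-o(1))\|v\|$, and the second term of (3.2) contributes $o(\sqrt m)\|v\|$. By (G1), the least singular value of $\Gamma$ on the $(u-1)$-dimensional space $\Pi_{E'}\mathbb R_0^U$ is at least $(1-\sqrt3/2-o(1))\sqrt m$. Finally, $1-\sqrt3/2>0.13$.

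*Item 5.* Given $U$, the law of $T\cap\mathbf 1^\perp$ is invariant under $O(\mathbb R_0^{\bar U})$. Its dimension $k$ is at least $m-u-1\ge m/5$. So, given $k$, it is distributed as the row space of $A\,\Pi_{\mathbb R_0^{\bar U}}$, where $A$ is standard Gaussian with $k$ rows.

Every $y\in Q$ is orthogonal to this space and has $\|y\|_1=1$. By (G2), $\sqrt k\,\|\Pi_{\mathbb R_0^{\bar U}}y\|\le L$ for all $y\in Q$. Hence
$$\|y\|\le\sqrt5L/\sqrt m+(n-u)^{-1/2}\le3L/\sqrt m.$$

Applying (G2) to $\Gamma$ gives $\|\Gamma\Pi_{E'}y\|\le\sqrt m\|y\|+L\le4L$. Since $y\perp z_U$, the bound (3.3) gives $|\langle w^U,y\rangle|\le10\alpha L$. So the second term of (3.2) contributes $o(1)$ to $\|Hy\|$. ∎

## 4 The Gaussian polytope

### 4.1 Planting is undetectable

The planted law of $(q,H)$ has density
$$Z:=\mathbb E_U\,\varphi(He^U)$$
with respect to its law in the Gaussian model. In this subsection, $\mathbb E_H$ refers to the Gaussian model, and $U,U'$ are independent and uniform.

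**Theorem 4.1.** *Uniformly over typical $q$, we have $\mathbb E_HZ^2=1+o(1)$ and*
$$\mathbb E_{U,U'}\mathbb E_H\big[\varphi(He^U)\,\varphi(He^{U'})\,\mathbb 1_{|U\cap U'|>u/10}\big]=o(1).$$

The proof rests on the fact that the overlap $\theta:=\langle e^U,e^{U'}\rangle$ concentrates around zero. This is the reason for choosing $z$ orthogonal to $E$.

**Lemma 4.2.** *Let $q$ be typical. Then $\theta=|U\cap U'|/u+O(\delta)$. Moreover, for an absolute $c_3>0$ and all $s>0$,*
$$\mathbb P(|\theta|\ge s)\le2\exp\Big(-\frac{c_3ms^2}{\alpha+s}\Big).$$

*Proof of Theorem 4.1.* We have $\varphi(g)=\varepsilon^{-(m-1)}\exp(-(\varepsilon^{-2}-1)\|g\|^2/2)$. A two-dimensional Gaussian integral for each row of $H$ gives
$$\Psi:=\mathbb E_H\,\varphi(He^U)\varphi(He^{U'})=\big(1-(1-\varepsilon^2)^2\theta^2\big)^{-(m-1)/2}.$$
Thus $\Psi\le\varepsilon^{-m}$ always, and $\Psi\le e^{2m\theta^2}$ when $|\theta|\le0.96$.

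Let $\sigma:=|U\cap U'|/u$ and $\sigma_0:=\alpha^{1/4}$. Note that $\delta=o(\sigma_0)$. Each possible value $\sigma>0$ has probability at most
$$\binom u{\sigma u}\Big(\frac un\Big)^{\sigma u}\le\Big(\frac{e\alpha}\sigma\Big)^{\sigma u}.$$
We split $\mathbb E\Psi$ into three ranges.

*Case $\sigma<\sigma_0$.* Here $|\theta|\le2\sigma_0$. By Lemma 4.2, this range contributes at most
$$1+\int_0^{2\sigma_0}4ms\,e^{2ms^2}\cdot2e^{-c_3ms^2/(3\sigma_0)}\,ds=1+O(\sigma_0).$$

*Case $\sigma_0\le\sigma\le0.95$.* Here $|\theta|\le\min\{2\sigma,0.96\}$, so $\Psi\le e^{11\sigma u}$. Each value of $\sigma$ contributes at most $(e^{12}\alpha^{3/4})^{\sigma u}\le e^{-\sigma_0u}$. We have $\sigma_0u\ge n^{1/3}$.

*Case $\sigma>0.95$.* Here $\sigma u\ge0.7m$. Each value of $\sigma$ contributes at most
$$(3\alpha)^{0.7m}\alpha^{-2m/3}\le(3\alpha^{1/30})^m\le e^{-m}.$$

There are at most $n$ values of $\sigma$, so the last two ranges contribute $o(1)$ in total. Since $\mathbb E_HZ^2=\mathbb E\Psi$ and $\mathbb E_HZ=1$, both claims follow. ∎

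*Proof of Lemma 4.2.* The first claim follows from (3.3). For the second, fix $U$. As $w^U\in E$,
$$\langle w^U,w^{U'}\rangle=\sum_{i\in U'}w_i^Uz_i .$$
This is a sum of $u$ terms sampled without replacement from the numbers $w^U_iz_i$, for $i\in[n]$. These numbers sum to $\langle w^U,z\rangle=0$. By (3.3), they are bounded by $4$ in absolute value, and their squares sum to at most $2u$.

Bernstein's inequality holds for sampling without replacement, by [9, Theorem 4]. We apply it with variance bound $2u^2/n\le2\alpha u$, and we use $\|w^U\|\|w^{U'}\|\ge u/2$. ∎

### 4.2 Expansion and mixing estimates

*Proof of Theorem 1.2.* By Theorem 4.1, $\mathbb E_H|Z-1|=o(1)$ for typical $q$. So the planted and Gaussian laws of $R$ are at total variation distance $o(1)$. It suffices to prove the bound in the planted model.

Draw $(q,U,H)$ from the planted model. Then draw $U'$ from the conditional law of $U$ given $(q,H)$, conditionally independently of $U$. The triple $(q,U',H)$ also has the planted law.

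By Theorems 3.2 and 2.3, with probability $1-o(1)$ both $U$ and $U'$ are bundles, and both sets $S\in\{S_U,S_{U'}\}$ are nonempty and satisfy $|\partial S|\le e^{-ct}|S|$.

Given $q$, the triple $(U,U',H)$ has density $\varphi(He^U)\varphi(He^{U'})/Z$ with respect to two independent uniform sets and a Gaussian $H$. With probability $1-o(1)$, $q$ is typical and $Z\ge1/2$. The second claim of Theorem 4.1 then shows that $|U\cap U'|\le u/10$ with probability $1-o(1)$.

By Proposition 2.2, the sets $S_U$ and $S_{U'}$ are then disjoint. One of them contains at most half of the vertices, and so $h(P(R))\le e^{-ct}$. ∎

Theorem 1.1 is the case $m=\lfloor n^\kappa\rfloor$.

*Proof of Corollary 1.3.* Let $S$ attain $h:=h(P_{m,n})$. In stationarity, the chain crosses a given edge in a given direction with probability at most $1/|\mathcal V|$. So its bottleneck ratio is at most $|\partial S|/|S|=h$. The mixing time to total variation distance $1/4$ is at least a quarter of the inverse bottleneck ratio [14, Theorem 7.4]. Now apply Theorem 1.2. ∎
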